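\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\shb}{\mathcal{B}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shg}{\mathcal{G}}
\newcommand{\shi}{\mathcal{I}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\stke}{\mathsf{E}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\RH}{\mathsf{RH}}
\newcommand{\DRH}{\mathbf{DRH}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm b}}
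\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\title[Holonomic modules on symplectic manifolds]{On regular holonomic modules on complex symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Agnolo and Kashiwara lift each Lagrangian subvariety of a complex symplectic manifold $X$ to a contactification, and so define regular holonomic microdifferential modules on $X$. For compact $X$, complexes of these modules form a Calabi-Yau category of dimension $\dim X+1$. The modules themselves embed in the coherent modules over a quantization algebroid. We give elementary proofs of the lifting and of the embedding. The first uses no resolution of singularities, and the second rests on a single division lemma.
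\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a complex symplectic manifold $X$. Locally, it is the base of a contact manifold, called a contactification, and contact manifolds carry a canonical algebroid of microdifferential operators~\cite{Kas96}. This was used in~\cite{PS04} to quantize $X$ over a field of Laurent series in $\hbar$. In~\cite{DK11} (see also~\cite{DK10}), D'Agnolo and Kashiwara obtained a theory over $\C$. Their main result has three parts.
\begin{itemize}
\item[(A)] Every Lagrangian subvariety of $X$ lifts uniquely to a contactification of a neighborhood. One can therefore define a stack $\RH_X$ and a triangulated category $\DRH(X)$ of regular holonomic microdifferential modules.
\item[(B)] For compact $X$, the category $\DRH(X)$ is Calabi-Yau of dimension $\dim X+1$.
\item[(C)] The stack $\RH_X$ embeds fully faithfully in the stack of coherent modules over the quantization algebroid $\wt\stke_X$.
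\end{itemize}
We give new proofs of (A) and (C). Part (B) is a corollary of (A) and of the earlier duality theorem on contact manifolds \cite{KK81,KS08,Sch08}. That theorem is quoted in~\cite{DK11} and is quoted here too; we do not simplify it.

\medskip

The difficulty in (A) is to find a continuous primitive of a closed $1$-form on a singular variety. In \cite[\S2.5]{DK11} the primitive is constructed on a resolution of singularities and then shown to descend. Such primitives also occur as generating functions of singular Lagrangian varieties (see \cite{Giv88} and \cite[\S3.1]{Her02}), where one relies on stratifications and local contractibility.

We view the variety as a branched covering, and integrate along a straight segment to the nearest branch point. When there are two nearest branch points, the difference of the two results is locally constant on a semianalytic set and tends to zero at the origin, so it vanishes. (For the use of periods tending to zero, compare~\cite{Mal74}.) This takes more lines than an appeal to Hironaka's theorem, but it needs only local parametrization and the local finiteness of the components of a semianalytic set.

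\medskip

The embedding in (C) is locally $\shn\mapsto\wt\shn=\wt\she\otimes_\sha\rho_*\shn$. Here $\rho$ is a contactification, $\sha$ is the algebra of operators which are polynomial along the fibers of $\rho$, and $\wt\she$ is obtained by adjoining the translations of the fibers. The proof in \cite[\S5]{DK11} goes through the theory of these rings. It uses a Hilbert basis theorem for sheaves of skew polynomial rings, the Noetherianity of $\sha$, the coherence of $\wt\she$, the flatness of microdifferential operators over $\sha$, and an equivalence of module categories deduced from its commutative analogue by means of lattices.

None of these results is needed. By division, on any given element of a stalk of $\wt\shn$, a family of germs of operators along the fiber acts like a single operator of $\sha$. Hence every submodule of $\wt\shn$ comes from a submodule of $\shn$. For graphs of morphisms this gives full faithfulness, and for finitely generated submodules it gives coherence. We include a proof of the division lemma.

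\medskip

Section~\ref{se:lift} proves (A). Section~\ref{se:hol} recalls the categories of regular holonomic modules and deduces (B). Section~\ref{se:quant} proves (C). Throughout, manifolds are paracompact and subvarieties are closed and reduced.

\section{Lifts of Lagrangian subvarieties}\label{se:lift}

We begin by integrating closed $1$-forms on analytic sets. The lift of a Lagrangian subvariety is then obtained by patching graphs of primitives.

\subsection{Primitives on analytic sets}

Let $S$ be an analytic subset of pure dimension $d$ in a complex manifold, and $\theta$ a holomorphic $1$-form on that manifold. We say that $\theta$ is \emph{closed on $S$} if $d\theta|_{S_\reg}=0$. A \emph{primitive} of $\theta$ on $S$ is a continuous function $f$ on $S$ which is holomorphic on $S_\reg$ and satisfies $df=\theta$ there.

Two primitives differ by a locally constant function. Indeed, their difference is constant on each irreducible component, so it is continuous and takes locally finitely many values.

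We shall use the local parametrization of analytic sets (see e.g.\ \cite{Whi72}), and the fact that the connected components of a semianalytic subset of a real analytic manifold form a locally finite family \cite[Corollary~2.7]{BM88}.

\begin{lemma}\label{lem:prim}
If $\theta$ is closed on $S$, it has a primitive near each point of $S$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial, and work in an arbitrarily small neighborhood of $0\in S\subset\C^N$. We may assume that the projection $\pi=(z,w)\colon S\to B$ onto a polydisc $B\subset\C^{d-1}\times\C$ is proper and finite, with $\pi^{-1}(0)=\{0\}$. We may also assume that it is an unramified covering with $m$ sheets outside the zero set $\Delta$ of a Weierstrass polynomial $\delta(z,w)$, of degree $\nu\geq1$ in $w$ and with nonzero discriminant. Each coordinate function on $S$ then satisfies a monic equation of degree $m$ with coefficients holomorphic on $B$.

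The set $T=\pi^{-1}(\Delta)$ has pure dimension $d-1$, and $S\setminus T$ is smooth. Call a point \emph{generic} if the $\nu$ roots of $\delta(z,\cdot)$ are distinct. Generic points are dense in $S$ and in $T$.

\smallskip\noindent(a) \emph{The primitive on $T$.}
Near a generic point, $\Delta$ is a graph $w=w_1(z)$, and a connected finite covering of its complement is obtained by extracting a root of $w-w_1(z)$. Over such a neighborhood, $S$ is thus the union of the images of holomorphic maps $\phi$, one for each component of the covering, with
\[
\pi\phi(z,s)=(z,\,w_1(z)+s^k).
\]
In each of these Puiseux charts, $\phi^*\theta$ is closed for $s\ne0$, hence everywhere. Restricting to $s=0$, we see that $\theta$ is closed on $T$. By induction it has a primitive $g$ on $T$. In each chart, $\phi^*\theta$ then has a unique primitive $G$ with $G(z,0)=g(\phi(z,0))$.

\smallskip\noindent(b) \emph{Continuation from a nearest root.}
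Let $q\in S\setminus T$ be a generic point over $(z,w)$, and let $w_1$ be a root of $\delta(z,\cdot)$ nearest to $w$. The segment $\{z\}\times[w,w_1]$ lifts to a path $\gamma$ from $q$ to a point $q_1\in T$, whose last part lies in a Puiseux chart. Continuing $G$ backwards along $\gamma$ gives a germ $f_{q,w_1}$ at $q$ of a primitive of $\theta$, with
\[
f_{q,w_1}(q)=g(q_1)-\int_\gamma\theta .
\]
If $(q',w_1')$ is another such pair, close to $(q,w_1)$, the two paths are close and end in the same chart. Hence
\begin{equation}\label{eq:near}
f_{q',w_1'}=f_{q,w_1}\quad\text{near }q'.
\end{equation}

\smallskip\noindent(c) \emph{Limits along $T$.}
Let $\zeta\in[w,w_1)$ and $\varepsilon=|\zeta-w_1|$. Since $w_1$ is a nearest root, the open disc $D$ of center $\zeta$ and radius $\varepsilon$ contains no root. So $\gamma$ is given near $\zeta$ by a holomorphic section of $\pi$ over $\{z\}\times D$. Let $h$ be a coordinate of this section, and $Q(\zeta',h(\zeta'))=0$ its monic equation. As $h$ is bounded and the coefficients of $Q$ are Lipschitz, we have $|Q(\zeta,h(\zeta'))|\le C\varepsilon$ for $\zeta'\in D$, with $C$ independent of $q$ and $\zeta$.

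The connected set $h(D)$ therefore lies in a union of $m$ discs of radius $(C\varepsilon)^{1/m}$, and has diameter $O(\varepsilon^{1/m})$. Cauchy's inequality gives $h'(\zeta)=O(\varepsilon^{1/m-1})$, so $\gamma$ has length $O(|w-w_1|^{1/m})$. Since $|w-w_1|^\nu\le|\delta(z,w)|$ and $g$ is continuous, we get
\begin{equation}\label{eq:lim}
f_{q,w_1}(q)\longrightarrow g(p)\quad\text{as }q\longrightarrow p\in T,
\end{equation}
whichever nearest root is chosen.

\smallskip\noindent(d) \emph{Independence of the root.}
Suppose $\nu\ge2$. Let $\Sigma\subset\C^N\times\C^\nu$ be the set of $(q,w_1,\dots,w_\nu)$ such that $q\in S$, the $w_i$ are distinct, and
\[
\delta(z,\cdot)=\prod_i(\,\cdot-w_i),\qquad
0<|w-w_1|=|w-w_2|\le|w-w_i|\quad\text{for all }i,
\]
where $(z,w)=\pi(q)$. The function $J=f_{q,w_1}(q)-f_{q,w_2}(q)$ is locally constant on $\Sigma$ by \eqref{eq:near}, and tends to $0$ at the origin by \eqref{eq:lim}. It thus vanishes on every component of $\Sigma$ having the origin in its closure. As $\Sigma$ is semianalytic near the origin, a small neighborhood of the origin meets no other component. Since all the roots tend to $0$ with $q$, the number $f(q)=f_{q,w_1}(q)$ is independent of the nearest root $w_1$ for $q$ near $0$.

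\smallskip\noindent(e) \emph{Conclusion.}
For $q'$ near $q$, any nearest root for $q'$ is close to a nearest root for $q$. By \eqref{eq:near} and (d), $f$ is therefore a primitive of $\theta$ on the generic part of $S\setminus T$. It extends to $S\setminus T$: in a small ball the generic part is connected, so $f$ differs there by a constant from a primitive defined on the ball. Put $f=g$ on $T$. Then $f$ is continuous, by \eqref{eq:lim} and the density of generic points. By Riemann's extension theorem it is holomorphic on $S_\reg$, and $df=\theta$ there.
\end{proof}

\subsection{Contactifications}

Let $(X,\omega)$ be a complex symplectic manifold of dimension $2n$. A \emph{contactification} of an open subset $U$ is a principal $\C$-bundle $\rho\colon V\to U$ with a holomorphic $1$-form $\alpha$ such that $d\alpha=\rho^*\omega$ and $\alpha$ takes the value $1$ on the generator of the action. Then $\alpha$ is an invariant contact form on $V$.

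In a local trivialization $U\times\C$, with fiber coordinate $t$, one has $\alpha=\theta+dt$ with $d\theta=\omega$. The isomorphisms from the chart with form $\theta'+dt$ to the chart with form $\theta+dt$ are the maps
\begin{equation}\label{eq:iso}
(p,t)\mapsto(p,\,t+\varphi(p)),\qquad d\varphi=\theta'-\theta.
\end{equation}
A subvariety of $X$ (resp.\ of $V$) is \emph{Lagrangian} if it has pure dimension $n$ and $\omega$ (resp.\ $\alpha$) vanishes on its smooth locus.

\begin{definition}
A \emph{lift} of a Lagrangian subvariety $\Lambda\subset X$ consists of a contactification $\rho\colon V\to U$ of a neighborhood of $\Lambda$ and a Lagrangian subvariety $\Gamma\subset V$ which $\rho$ maps homeomorphically onto $\Lambda$, and biholomorphically over $\Lambda_\reg$.
\end{definition}

\begin{theorem}\label{thm:A}
Every Lagrangian subvariety $\Lambda\subset X$ has a lift. Any two lifts are isomorphic over a neighborhood of $\Lambda$, by an isomorphism whose germ along $\Lambda$ is unique.
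\end{theorem}

\begin{proof}
A continuous function on an analytic set which is holomorphic on the smooth locus has an analytic graph \cite[Chapter~4, \S5]{Whi72}. Hence, in the chart with form $\theta+dt$, the lifts are exactly the graphs $t=-f$ of the primitives $f$ of $\theta$ on $\Lambda$. They exist locally by Lemma~\ref{lem:prim}.

The map \eqref{eq:iso} sends the lift given by $f'$ to the one given by $f$ if and only if $\varphi|_\Lambda=f'-f$. Both sides are primitives of $\theta'-\theta$, so at each point of $\Lambda$ exactly one germ $\varphi$ has this property. A section of a sheaf over the closed subset $\Lambda$ extends to a neighborhood, and the second assertion follows.

We now patch local lifts, as in \cite[\S2.5]{DK11}. Choose them over a locally finite family of open sets $U_i$ covering $\Lambda$. We have isomorphisms $\chi_{ij}$ between them near $\Lambda\cap U_i\cap U_j$, which by uniqueness satisfy the cocycle condition near $\Lambda$. Take open sets $U_i'$ covering $\Lambda$, with $\overline{U_i'}\subset U_i$. Each $p\in\Lambda$ has an open neighborhood in $\bigcup U'_i$ which meets $U_i'$ only if $p\in U_i$, and over which the $\chi_{ij}$ with $p\in U_i\cap U_j$ are defined and form a cocycle. Over the union $U$ of these neighborhoods, the lifts on the sets $U\cap U_i'$ glue.
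\end{proof}

\section{Regular holonomic modules}\label{se:hol}

This section follows \cite[\S3]{DK11}. We recall the duality theorem on contact manifolds and transfer it to $X$ by means of Theorem~\ref{thm:A}.

\subsection{Review of the contact case}\label{sse:contact}

Let $Y$ be a complex contact manifold. On its open subsets, consider the pairs $(\she,*)$ where $\she$ is an algebra isomorphic in Darboux charts to the algebra of microdifferential operators of \cite{SKK73}, and $*$ is an anti-involution. We write $\sigma_k$ for the symbol of order $k$. By \cite{Kas96}, any two pairs are locally isomorphic, and each automorphism of a pair is $\Ad(b)$ for a unique operator $b$ of order $0$ such that
\begin{equation}\label{eq:b}
b^*b=1,\qquad\sigma_0(b)=1.
\end{equation}
These data define the algebroid $\stke_Y$. An $\stke_Y$-module assigns an $\she$-module to each pair and a semilinear isomorphism to each isomorphism of pairs, compatibly with composition and restriction, in such a way that $\Ad(b)$ acts as multiplication by $b$. Coherence and regular holonomicity are defined locally. We write $\BDC_\rh(\stke_Y)$ for the bounded derived category of complexes with regular holonomic cohomology.

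\begin{theorem}[\cite{KK81,KS08,Sch08}]\label{thm:dual}
Let $\shm,\shn\in\BDC_\rh(\stke_Y)$ have compact supports. Then $\Hom(\shm,\shn)$ is finite dimensional, and there is a natural isomorphism, functorial in $\shm$ and $\shn$,
\[
\Hom(\shm,\shn)^\vee\simeq\Hom(\shn,\shm[\dim Y]).
\]
\end{theorem}

For compact $Y$ this is \cite[Theorem~9.2]{KS08}, with the shift corrected in \cite[\S3.3]{DK11}. A contactification is not compact, so the version with compact supports is the one needed, both here and in \cite{DK11}. It is stated in \cite[Remark~5.4~(i)]{Sch08} as a consequence of~\cite{KK81}.

A $\C$-linear triangulated category with finite dimensional $\Hom$ spaces and such a functorial duality, with shift $d$, is called \emph{Calabi-Yau of dimension $d$}.

\subsection{The symplectic case}

For a Lagrangian subvariety $\Lambda\subset X$ with lift $(\rho\colon V\to U,\,\Gamma)$, put
\[
\RH_{X,\Lambda}=\rho_*\Mod_{\Gamma,\rh}(\stke_V),\qquad
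\DRH_\Lambda(X)=\BDC_{\Gamma,\rh}(\stke_V).
\]
Here the index $\Gamma$ means support in $\Gamma$, and $\rho$ is viewed as a map to $X$. Shrinking $U$ does not change these categories, since extension by zero is inverse to restriction. By Theorem~\ref{thm:A}, they are canonically attached to $\Lambda$.

If $\Lambda\subset\Lambda'$, then $\Lambda$ is a union of components of $\Lambda'$, and a lift of $\Lambda'$ restricts to a lift of $\Lambda$. This gives fully faithful transition functors, which are transitive by the uniqueness in Theorem~\ref{thm:A}. One defines $\RH_X$ and $\DRH(X)$ as the filtrant inductive limits over $\Lambda$.

\begin{theorem}\label{thm:B}
For $X$ compact, the category $\DRH(X)$ is Calabi-Yau of dimension $\dim X+1$ over $\C$.
\end{theorem}

\begin{proof}
Any two objects lie in some $\DRH_\Lambda(X)$. The set $\Gamma$ is homeomorphic to $\Lambda$, hence compact, and $\dim V=\dim X+1$. So Theorem~\ref{thm:dual} applies on $V$. The transition functors come from isomorphisms between neighborhoods of the supports, and thus preserve the natural duality.
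\end{proof}

\section{Modules over the quantization algebroid}\label{se:quant}

After recalling the quantization algebroid, we prove a division lemma along the fibers of a contactification. We use it to describe the submodules of an induced module, and obtain the embedding as a consequence.

\subsection{Review of quantization algebras}\label{sse:model}

In the local model, $X$ is open in $T^*\C^n$, and $Y=X\times\C$ is its inverse image in $\{\tau\ne0\}\subset P^*(\C^n\times\C)$ under $\rho(x,t;\xi,\tau)=(x;\xi/\tau)$. A section of the sheaf $\she$ of microdifferential operators on $Y$ has a total symbol
\[
c=\sum_{j\le k}c_j(p,t)\,\tau^j,\qquad p\in X,
\]
where the $c_j$ are holomorphic and $|c_{-j}|\le C_K^{\,j}\,j!$ for $j\geq1$ on each compact set $K$. The product is given by the Leibniz rule
\begin{equation}\label{eq:leib}
bc=\sum_{J,\,l}\frac1{J!\,l!}\,(\partial_\xi^J\partial_\tau^l b)\,(\partial_x^J\partial_t^l c).
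\end{equation}
We need two basic facts about $\she$ (see \cite{SKK73,Sch85}).
\begin{itemize}
\item[(E1)] An operator of order $\le0$ has an inverse of order $\leq0$ wherever its symbol $\sigma_0$ does not vanish.
\item[(E2)] The ring $\she$ is coherent. For a coherent left ideal $\shi$, the symbols $\sigma_0(P)$ of the $P\in\shi$ of order $\le0$ form a coherent ideal of $\sho_Y$, whose zero set is $\supp(\she/\shi)$.
\end{itemize}

Let $\shw\subset\rho_*\she$ be the subalgebra of operators whose total symbol is independent of $t$. Note that $[t,\shw]\subset\shw$. Put $\hbar=\partial_t^{-1}$ and
\[
\sha=\bigoplus_{i\ge0}\shw\,t^i,\qquad
\wt\she=\bigoplus_{\lambda\in\C}e^{\lambda/\hbar}\sha .
\]
The product in $\wt\she$ is determined by $e^{\lambda/\hbar}e^{\mu/\hbar}=e^{(\lambda+\mu)/\hbar}$ and
\begin{equation}\label{eq:trans}
a(t)\,e^{\lambda/\hbar}=e^{\lambda/\hbar}\,a(t-\lambda),\qquad a\in\sha.
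\end{equation}
The algebra $\sha$, written $\she_{[\rho]}$ in \cite{DK11}, consists of the operators locally killed by a power of $\ad(\hbar)$. Thus $\sha$ and $\wt\she$ depend only on $(\rho,\she,\hbar)$.

For a general $X$, consider the quadruples $(\rho,\she,*,\hbar)$, over open subsets of $X$, which are locally isomorphic to this model with $*$ the formal adjoint. An isomorphism of quadruples is an isomorphism of contactifications together with an isomorphism of algebras over it, preserving $*$ and $\hbar$. By \cite{PS04} (in particular Lemma~5.4), any two quadruples are locally isomorphic, and their automorphisms are locally the $\Ad(be^{\mu/\hbar})$, lying over the translation by $\mu\in\C$, where $b$ commutes with $\hbar$ and satisfies \eqref{eq:b}. Modules over the quantization algebroid $\wt\stke_X$ of \cite[\S4.4]{DK11} are defined as in \S\ref{sse:contact}: one assigns an $\wt\she$-module to each quadruple, and $\Ad(be^{\mu/\hbar})$ must act as multiplication by $be^{\mu/\hbar}$.

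As usual, a module over a sheaf of rings is coherent if it is locally finitely generated and, on any open set, its finitely generated submodules are locally finitely presented.

\subsection{Division along a fiber}

In this subsection and the next we work in the local model. Let $p\in X$, let $Z$ be a finite subset of $\rho^{-1}(p)$, and put $\she_Z=\prod_{y\in Z}\she_y$. Call $P\in\she_Z$ \emph{$t$-regular} if it has order $\le0$ and $\sigma_0(P)(p,\cdot)$ vanishes to finite order, possibly zero, at each point of $Z$. The sum of these orders is the \emph{multiplicity} of $P$.

The next lemma is the Sp\"ath type division theorem (cf.\ \cite[Chapter~II, \S2.2]{SKK73}) for several points at once. Our proof adapts the classical use of Cauchy integrals in Weierstrass division.

\begin{lemma}\label{lem:div}
If $P\in\she_Z$ is $t$-regular of multiplicity $m$, then $\she_Z/\she_ZP$ is a free $\shw_p$-module with basis $1,t,\dots,t^{m-1}$.
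\end{lemma}

\begin{proof}
Let $D\subset\C$ be a union of disjoint closed discs centered at the points of $Z$. We take them so small that the germs under consideration are defined near $\{p\}\times D$ and that $\sigma_0(P)(p,\cdot)$ has no zero in $D\setminus Z$. For $p'$ near $p$, the function $\psi=\sigma_0(P)(p',\cdot)$ has $m$ zeros in $D$. Thus $1,\dots,t^{m-1}$ is a basis of $\sho(D)/(\psi)$, and the residue pairing
\begin{equation}\label{eq:res}
(h_1,h_2)\mapsto\int_{\partial D}\frac{h_1h_2}{\psi}\,dt
\end{equation}
on this space is nondegenerate.

For an operator $c$ defined near $\{p\}\times\partial D$, put $\Res c=\sum_j\bigl(\int_{\partial D}c_j\,dt\bigr)\tau^j\in\shw_p$. This is left $\shw_p$-linear, since for $b\in\shw_p$ the terms of \eqref{eq:leib} with $l>0$ integrate to zero. By (E1) we may define the left $\shw_p$-linear map
\[
R\colon\she_Z\to\shw_p^m,\qquad c\mapsto\bigl(\Res(cP^{-1}t^j)\bigr)_{0\le j<m}.
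\]
By Cauchy's theorem, $R$ does not depend on $D$ and vanishes on $\she_ZP$.

The matrix with rows $R(1),\dots,R(t^{m-1})$ has order $\le0$, and its symbol at $p$ is the matrix of \eqref{eq:res}. It is therefore invertible, by (E1) and Gaussian elimination. It remains to see that $\ker R\subset\she_ZP$.

Let $R(c)=0$. Applying Cauchy's integral formula in $t$ to each component of the total symbol, write $cP^{-1}=q+q'$ near $\{p\}\times\partial D$, where the components of $q$ are holomorphic on $D$, and those of $q'$ are holomorphic outside $D$ and vanish at infinity. Cauchy integrals preserve the growth conditions, so $q\in\she_Z$. Hence $c'=c-qP$ lies in $\ker R$, and $c'=q'P$ near $\{p\}\times\partial D$.

Suppose that $q'\neq0$, and let $k$ be its order. Then $c'$ has order $\le k$, and $\sigma_k(R(c'))=0$ says that $\sigma_k(c')$ is orthogonal to $1,\dots,t^{m-1}$ for \eqref{eq:res}. So $\sigma_k(q')=\sigma_k(c')/\sigma_0(P)$ is holomorphic on $D$ too, and vanishes by Liouville's theorem. This contradiction shows that $c=qP$.
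\end{proof}

Let $\shn$ be a coherent $\she$-module such that $\rho$ is finite (that is, proper with finite fibers) on $\supp\shn$. Its support contains no germ of a fiber. Applying (E2) to annihilators of sections, we see that
\begin{equation}\label{eq:ann}
\text{each $v\in\shn_y$ is killed by a $t$-regular operator $P\in\she_y$.}
\end{equation}
The following consequence of division is standard; the same argument appears in \cite[\S5.2]{DK11}.

\begin{lemma}\label{lem:fp}
For such an $\shn$, the $\sha$-module $\rho_*\shn$ is locally finitely presented.
\end{lemma}

\begin{proof}
Fix $p\in X$. At each point of $\supp\shn$ over $p$, choose finitely many generators $v_i$ of the stalk and $t$-regular operators $P_i$ with $P_iv_i=0$. After shrinking $X$, each $P_i$ is defined on $X\times D_i$ for a small disc $D_i$, and is invertible on $X\times\partial D_i$. Extending $\she/\she P_i$ by zero and shrinking $X$ again, we get an exact sequence
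\[
0\to\shn'\to\bigoplus_i\she/\she P_i\to\shn\to0
\]
of coherent modules with supports finite over $X$. On such sheaves $\rho_*$ is exact, as its stalks are the sums of the stalks along the fibers. By Lemma~\ref{lem:div}, applied at each point of $X$, the direct image of the middle term is free of finite rank over $\shw$. So $\rho_*\shn$ is locally finitely generated over $\shw$. The same holds for $\shn'$, so $\rho_*\shn$ is locally finitely presented over $\shw$.

To a finite presentation over $\shw$ with generators $u_i$, add relations $tu_i=\sum_j b_{ij}u_j$, with $b_{ij}\in\shw$, which hold in $\rho_*\shn$. The $\sha$-module so presented is still generated by the $u_i$ over $\shw$, because $[t,\shw]\subset\shw$. It is therefore $\rho_*\shn$.
\end{proof}

\subsection{Submodules of induced modules}

Let $\Gamma\subset Y$ be a closed subset on which $\rho$ is proper and injective. Then $\rho_*$ identifies sheaves supported on $\Gamma$ with sheaves supported on $\rho(\Gamma)$. For an $\she$-module $\shn$ supported on $\Gamma$, put
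\[
\wt\shn=\wt\she\otimes_\sha\rho_*\shn=\bigoplus_{\lambda\in\C}e^{\lambda/\hbar}\rho_*\shn .
\]
The functor $\shn\mapsto\wt\shn$ is exact and faithful.

\begin{proposition}\label{pro:sub}
Let $\shn$ and $\shm$ be coherent $\she$-modules supported on $\Gamma$.
\begin{itemize}
\item[(i)] Every $\wt\she$-submodule of $\wt\shn$ is of the form $\wt{\shn'}$ for an $\she$-submodule $\shn'\subset\shn$.
\item[(ii)] Every $\wt\she$-linear morphism $\wt\shn\to\wt\shm$ is induced by a unique $\she$-linear morphism $\shn\to\shm$.
\item[(iii)] The $\wt\she$-module $\wt\shn$ is coherent.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $y=(p,t_0)\in\Gamma$ and $y_\lambda=(p,t_0-\lambda)$. Translation identifies $\she_{y_\lambda}$ with $\she_y$, and so makes it act on $e^{\lambda/\hbar}\shn_y$. Hence the ring $\shb=\prod_\lambda\she_{y_\lambda}$ acts componentwise on $\wt\shn_p=\bigoplus_\lambda e^{\lambda/\hbar}\shn_y$. By \eqref{eq:trans}, this extends the action of $\sha_p$. We claim that
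\[
\shb\,v=\sha_p\,v\qquad\text{for all }v\in\wt\shn_p.
\]
Indeed, let $Z$ be the finite set of those $y_\lambda$ at which $v$ has a nonzero component. By \eqref{eq:ann} there is a $t$-regular $P\in\she_Z$ with $Pv=0$. By Lemma~\ref{lem:div}, the image in $\she_Z$ of any $c\in\shb$ is of the form $qP+r$ with $r\in\sha_p$. Then $cv=rv$.

If $\shl\subset\wt\shn$ is an $\wt\she$-submodule, $\shl_p$ is thus stable under $\shb$. So $\shl_p\cap\shn_y$ is an $\she_y$-module. Moreover, using the idempotents of $\shb$, we get
\[
\shl_p=\bigoplus_\lambda\bigl(\shl_p\cap e^{\lambda/\hbar}\shn_y\bigr)
=\bigoplus_\lambda e^{\lambda/\hbar}(\shl_p\cap\shn_y).
\]
It remains to define $\shn'$ by $\rho_*\shn'=\shl\cap\rho_*\shn$.

\smallskip\noindent(ii) By (i), the graph of the morphism is $\wt\shg$ for an $\she$-submodule $\shg\subset\shn\oplus\shm$. The projection $\wt\shg\to\wt\shn$ is an isomorphism, hence so is $\shg\to\shn$. Thus $\shg$ is the graph of the required morphism. Uniqueness follows from faithfulness.

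\smallskip\noindent(iii) By Lemma~\ref{lem:fp}, $\wt\shn$ is locally finitely presented. On an open subset, let $\shl\subset\wt\shn$ be generated by finitely many sections. Locally, these are finite sums $\sum_\lambda e^{\lambda/\hbar}v_{i\lambda}$ with $v_{i\lambda}\in\rho_*\shn$. By (i) we have $\shl=\wt{\shn'}$ with $\shn'=\sum\she\,v_{i\lambda}$. As $\shn'$ is coherent, $\shl$ is locally finitely presented, again by Lemma~\ref{lem:fp}.
\end{proof}

\subsection{The embedding}

We return to an arbitrary complex symplectic manifold $X$. The functor below is that of \cite[\S5.3]{DK11}.

\begin{theorem}\label{thm:C}
The functors $\shn\mapsto\wt\shn$ define an exact and fully faithful functor
\[
\RH_X\to\Mod_\coh(\wt\stke_X).
\]
\end{theorem}

\begin{proof}
Let $(\rho\colon V\to U,\,\Gamma)$ be a lift of $\Lambda$, and $\shn$ a coherent $\stke_V$-module supported on $\Gamma$. Consider only the quadruples whose contactification is a restriction of $\rho$, and the isomorphisms lying over the identity of $V$. Such quadruples exist locally. Any two are locally related by such an isomorphism, since a translation can be cancelled by some $\Ad(e^{\mu/\hbar})$. With their algebras $\wt\she$, they therefore define an algebroid equivalent to $\wt\stke_U$.

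To such a quadruple assign $\wt\she\otimes_\sha\rho_*\shn_{(\she,*)}$, and let isomorphisms act on both factors. An automorphism is of the form $\Ad(b)$, where $b$ satisfies \eqref{eq:b} and commutes with $\hbar$, so that $b\in\sha$. It acts by
\[
c\otimes v\mapsto bcb^{-1}\otimes bv=bc\otimes v,
\]
as required. We obtain an $\wt\stke_U$-module supported on the closed set $\Lambda$, which we extend by zero to $X$.

Coherence, exactness and the bijectivity of a map between sheaves of morphisms are local properties. By Proposition~\ref{pro:sub}, we thus have an exact and fully faithful functor $\RH_{X,\Lambda}\to\Mod_\coh(\wt\stke_X)$. Its construction commutes with shrinking $U$, with isomorphisms of lifts and with enlarging $\Gamma$, so it passes to the limit over $\Lambda$.
\end{proof}

\begin{remark}
Regular holonomic modules are stable under coherent submodules and quotients. By Proposition~\ref{pro:sub}~(i) and the proof of (iii), so is the essential image of $\RH_X$ in $\Mod_\coh(\wt\stke_X)$.
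\end{remark}

\end{document}
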